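\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{remark}[thm]{Remark}

\newcommand{\si}{\sigma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
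\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1}.}

\title{Modular subgroups of semi-abelian varieties are stable:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $F$ be an algebraically closed field of characteristic exponent $p$, and let
$K=F(x^\nu:\nu\in\QQ^n)$ be the function field of $\gm^n$ with all roots of the
coordinates adjoined. A matrix $M\in\GL_n(\QQ)$ acts on $K$ by
$x^\nu\mapsto x^{M\nu}$. If $p>1$ and $M\nu=p\nu\ne0$, this automorphism extends
to the Artin--Schreier extension $z^p-z=x^\nu$. If no positive power of $M$ has
an eigenvalue in $p^\ZZ$, it extends to no proper finite extension of $K$.

The last assertion is the toric case of a theorem of Chatzidakis and Hrushovski
\cite[Theorem 4.4]{CH2} on difference equations in semi-abelian varieties. Their
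theorem concerns a modular definable subgroup $B$ of such a variety, in a model of
ACFA. It says that all finite separable $\si$-stable extensions of the difference
field generated by a point of $B$ come from division points, that definable subsets
of $B^n$ are Boolean combinations of cosets, and that $B$ is stable and stably
embedded. Stability in characteristic $0$ goes back to \cite{CH1} and \cite{H}.
In positive characteristic it can fail for modular subgroups of the additive group,
and the only earlier proof of the semi-abelian case that we know is that of
\cite{CH2}. We give a short proof of the full theorem, in all characteristics
(Theorem \ref{main}).

Three ideas are taken from \cite{CH2}: the branch divisor of a $\si$-stable
extension is invariant; for abelian varieties one then concludes by the
Lang--Serre theorem; and for tori one should compare Artin--Schreier classes along
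the orbit of a recurrent monomial valuation. The simplification comes from three
changes.

First, we adjoin all division points at the start. The resulting field is perfect,
and for tori the monomial valuations we use have divisible value group. The local
Galois groups are then $p$-groups, and no ramification indices, defects or
inseparable degrees have to be followed.

Second, we do not look for a recurrent valuation among the ramified ones. In
\cite{CH2} that search uses quantifier elimination for valued fields, minimal
invariant sets and a Baire category argument. Here a complex eigenvector of $M$
gives an explicit pair of opposite recurrent valuations, and the pigeonhole
principle shows that both split completely. Splitting is an open condition, so we
may move the pair to a rational direction. It then becomes the pair of points
$0,\infty$ on a projective line, and the line has no unramified covers.

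Third, we exclude a branch divisor by building from it a finite-dimensional space
of functions stable under a twist of $\si$. As a result we need no reducts,
eventual SU-ranks or classification of definable subgroups. We also do not need
the trichotomy theorem of \cite{CHP} (see also \cite{CH3}), but only its elementary
converse, that modular sets are orthogonal to the fixed fields. The model theory
is then a direct application of Babbitt's theorem.

Lemma \ref{coset} is the classical argument of Hrushovski and Pillay \cite{HP}.
The exclusion of invariant divisors in Proposition \ref{unram} is related to the
description of invariant subvarieties by Pink and Roessler \cite{PR}, which we do
not use. Valuations attached to eigenvectors are familiar in the dynamics of
monomial maps; see \cite{Fa} and \cite{FJ}.

Section 1 lists the results we quote. Section 2 translates the problem into one
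about division fields. Section 3 contains the lemmas on valuations, and Section 4
the proof of the theorem.

\section{Notation and preliminary results}

\begin{para}{\bf Conventions}.
We work in a large saturated model $(\Omega,\si)$ of ACFA; parameter sets are
small and difference fields are inversive. We write $p$ for the characteristic
exponent of $\Omega$, so $p=1$ in characteristic $0$, and $\Frob$ for
$u\mapsto u^p$. A {\em twist} is an automorphism $\si^k\Frob^j$ with $k\ge1$ and
$j\in\ZZ$. The difference field generated by $a$ over $F$ is $F(a)_\si$, and
$\acl(C)$ is the algebraic closure of the difference field generated by $C$.
Loci and generic points refer to the Zariski topology. Applying $\si$ to the
equations of a variety $X$ gives $X^\si$. An extension $L$ of a difference field
is {\em $\si$-stable} if $\si(L)=L$; its normal closure is then $\si$-stable too.
\end{para}

\begin{para}{\bf Basic results on ACFA} \cite[\S1]{CH1}.
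The operator $\acl$ is the model-theoretic algebraic closure. Tuples $a,b$ are
independent over $F=\acl(F)$ when $\acl(Fa)$ and $\acl(Fb)$ are linearly disjoint
over $F$. The theory of $\Omega$ is supersimple and eliminates imaginaries. Any
small difference field extending $F=\acl(F)$ has an $F$-embedding into $\Omega$
with image independent over $F$ from a given set.
\end{para}

\begin{fact}[Babbitt; {\cite[Theorem 7.VIII]{Co}}]\label{babbitt}
Let $F$ be a difference subfield of $\Omega$ and $a,a'$ tuples. Suppose that every
finite $\si$-stable Galois extension of $F(a)_\si$ has an $F$-embedding of
difference fields into $\Omega$ taking $a$ to $a'$. Then $\tp(a/F)=\tp(a'/F)$.
\end{fact}

\begin{para}{\bf Modularity and stability}.
Let $B$ be definable over $E=\acl(E)$. It is {\em modular} if every tuple $a$ from
$B$ is independent from every set $C$ over $\acl(Ea)\cap\acl(EC)$. Its Cartesian
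powers are then modular. It is {\em stably embedded} if each definable subset of
each $B^n$ is definable over $E\cup B$. It is {\em stable} if, for some
$\kappa\ge|E|$, each $B^n$ realises at most $\kappa$ types over any set of size
$\kappa$.
\end{para}

\begin{fact}[{\cite[(7.5)]{CHP}}]\label{orth}
Let $B$ be modular. Then $B$ has finite SU-rank; equivalently,
$\trdeg(E(a)_\si/E)$ is bounded for $a\in B$. Moreover $B$ is orthogonal to the
fixed fields: if $E\subseteq F=\acl(F)$ and $a\in B$, then every element of
$\acl(Fa)$ fixed by a twist lies in $F$.
\end{fact}

\begin{para}{\bf Semi-abelian varieties}.\label{semiab}
Let $H$ be semi-abelian over an algebraically closed field $F$. The following is
standard. Connected algebraic subgroups of $H$ (always taken reduced) are defined
over $F$; they and the quotients by them are semi-abelian. Multiplication $[N]$ is
an isogeny, and $[p]$ factors through the Frobenius morphism. Every isogeny is a
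purely inseparable one followed by an \'etale one. For every isogeny $\psi$ there
is an isogeny $\psi'$ with $\psi'\psi=[e]$ for some $e\ge1$.
\end{para}

A valuation {\em ramifies} in a Galois extension if its inertia groups are
non-trivial, and {\em splits completely} if its decomposition groups are trivial.

\begin{fact}[Purity {\cite[X.3.1]{SGA}} and Lang--Serre {\cite[Theorem 2]{LS}}]
\label{LS}
Let $H$ be an abelian variety over an algebraically closed field $F$, and $L$ a
finite Galois extension of $F(H)$ in which no prime divisor of $H$ ramifies. Then
$L$ is contained in the extension of $F(H)$ defined by $[N]:H\to H$, for some $N$.
\end{fact}

\begin{fact}[{\cite[\S5.3]{EP}}]\label{pgroup}
Suppose a field is complete for a real valuation, with divisible value group and
algebraically closed residue field of characteristic exponent $p$. Then the Galois
group of each of its finite Galois extensions is a $p$-group (trivial if $p=1$).
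\end{fact}

\section{Definable subgroups and division fields}

\begin{para}{\bf Setting}.
From now on $G$ is a semi-abelian variety and $B$ a modular definable subgroup of
$G(\Omega)$, both defined over $E=\acl(E)$. The letter $F$ denotes a field with
$E\subseteq F=\acl(F)$. We put $G_{(m)}=G\times G^\si\times\dots\times G^{\si^m}$
and $p_m(g)=(g,\si g,\dots,\si^m g)\in G_{(m)}$.
\end{para}

\begin{lem}\label{coset}
For $a\in B$, the locus $Z$ of $p_m(a)$ over $F$ is a coset of a connected
algebraic subgroup of $G_{(m)}$.
\end{lem}

\begin{proof}
Choose $g\in B$ with $\trdeg(F(g)_\si/F)$ maximal, and independent from $a$ over
$F$. Put $g'=a+g$. As $g$ and $g'$ generate the same difference field over
$F(a)_\si$, maximality shows that $g'$ is also independent from $a$ over $F$. The
locus of $p_m(g')$ over $\acl(Fg)$ is $Z+p_m(g)$, and by modularity it is defined
over $\acl(Eg')$. Therefore
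\[ H:=Z-p_m(a)=(Z+p_m(g))-p_m(g') \]
is defined over $\acl(Fa)\cap\acl(Fg')=F$. So $z+H=Z$ holds for a generic point
$z$ of $Z$, hence for all $z\in Z$. It follows that $H$ is a subgroup.
\end{proof}

\begin{lem}\label{findim}
Let $a\in B$, and let $W\subseteq\acl(Fa)$ be a finite-dimensional $F$-vector
space with $\tau(W)\subseteq W$ for some twist $\tau$. Then $W\subseteq F$.
\end{lem}

\begin{proof}
Let $\tau=\si^k\Frob^j$ and let the column $u$ be a basis of $W$. Then
$\tau(u)=Au$ for an invertible matrix $A$ over $F$. Take square matrices of
indeterminates $P_0,\dots,P_{k-1}$, and extend $\si$ to the perfect hull of
$F(P_0,\dots,P_{k-1})$ by $\si P_i=P_{i+1}$ for $i<k-1$ and
$\si P_{k-1}=\Frob^{-j}(AP_0)$. Embedding this field in $\Omega$, we get an
invertible matrix $P$, independent from $a$ over $F$, with $\tau(P)=AP$. The
entries of $P^{-1}u$ are fixed by $\tau$, so they lie in $\acl(FP)$ by Fact
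\ref{orth}. Hence the entries of $u$ lie in $\acl(FP)\cap\acl(Fa)=F$.
\end{proof}

\begin{para}{\bf Division fields}.\label{divfield}
Let $H$ be a semi-abelian variety over $F$ and $x\in H(\Omega)$. Choose points
$x_N\in H(\Omega)$ with $x_1=x$ and $[N']x_{NN'}=x_N$, and put
\[ F\langle x\rangle=\bigcup_{N\ge1}F(x_N). \]
Torsion points are $F$-rational, so this field contains all division points of
$x$ and is normal over $F(x)$. By \ref{semiab} it is perfect, and it does not
change when $x$ is replaced by its image under an isogeny or under translation by
an $F$-point.

Call $x$ {\em admissible over $F$} if it is a generic point of $H$ over $F$, its
coordinates lie in $\acl(Fa)$ for some $a\in B$, and
\begin{equation}\label{affine}
[e]\si(x)=\psi(x)+c
\end{equation}
for some $e\ge1$, isogeny $\psi:H\to H^\si$ over $F$, and $c\in H^\si(F)$. In that
case each $x_N$ is admissible, and
$\si(F\langle x\rangle)=F\langle\si x\rangle=F\langle x\rangle$. Thus every twist
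is an automorphism of $F\langle x\rangle$, and Lemma \ref{findim} applies to the
subspaces of this field.
\end{para}

\begin{lem}\label{admissible}
Let $a\in B$, and choose $b_N\in G(\Omega)$ with $[N]b_N=a$. There is a point $x$
of a semi-abelian variety, admissible over $F$, such that
$F\langle x\rangle=\bigcup_N F(b_N)_\si$.
\end{lem}

\begin{proof}
As $\trdeg(F(a)_\si/F)$ is finite, for large $m$ the tuples $p_m(a)$ and
$\si(p_m(a))$ are interalgebraic over $F$. By Lemma \ref{coset} the locus of
$p_m(a)$ is $z+H$, with $H$ a connected subgroup of $G_{(m)}$ and
$z\in G_{(m)}(F)$. Put $x=p_m(a)-z$. The same lemma for $m+1$ shows that the locus
of $(x,\si x)$ is a coset of a connected subgroup $\Gamma\le H\times H^\si$. Both
projections $q_1,q_2$ of $\Gamma$ are isogenies. Choose $q'$ with $q'q_1=[e]$ and
put $\psi=q_2q'$. Then $\psi q_1=[e]q_2$ on $\Gamma$, which gives \eqref{affine}.

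Finally $[N](p_m(b_N)-x_N)=z$, so $p_m(b_N)-x_N$ is $F$-rational and
$F(x_N)=F(p_m(b_N))$. As $F\langle x\rangle$ is $\si$-stable, it is the union of
the fields $F(b_N)_\si$.
\end{proof}

\begin{para}{\bf Tori}.\label{tori}
Let $x$ be an admissible point of $H=\gm^n$, and put $V=\QQ^n$. The $x_N$ define
monomials $x^\nu$ for $\nu\in V$, and $F\langle x\rangle$ is the fraction field of
the ring $F[V]$ which they span. By \eqref{affine},
$\si(x^\nu)\in F^\times x^{M\nu}$, where $M\in\GL(V)$ is $1/e$ times the action of
$\psi$ on characters. Lemma \ref{findim}, applied to the lines $Fx^\nu$, gives
\begin{equation}\label{eigen}
M^k\nu\ne p^j\nu\qquad\text{for all }\nu\ne0,\ k\ge1,\ j\in\ZZ.
\end{equation}
\end{para}

\section{Lemmas on valuations}

In this section $x\in H(\Omega)$ is admissible over $F$, $K=F\langle x\rangle$,
$K_N=F(x_N)$, and $L$ is a $\si$-stable Galois extension of $K$ of finite degree
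$d$. After replacing $x$ by some $x_N$, we may assume that $L=L_1K$ with $L_1$
Galois of degree $d$ over $K_1$. We put $L_N=L_1K_N$ and identify
$\Gal(L_N/K_N)$ with $\Gal(L/K)$. We write $v\theta$ for the composite of a
valuation $v$ with an automorphism $\theta$.

\begin{para}{\bf Divisorial valuations and translations}.\label{divisorial}
A $\QQ$-valued valuation $v$ of $K$ is {\em divisorial} if its restriction to
$K_1=F(H)$ is $r\cdot\ord_Y$, with $r>0$ and $Y$ a prime divisor of $H$. It is
{\em normalised} if $r=1$. For a divisor $D$ on $H$, let $v(D)$ be $r$ times the
coefficient of $Y$ in $D$. Isogenies and translations are finite morphisms of
smooth varieties, so the class of divisorial valuations does not change if $x$ is
replaced by its image under one of them, or by $x_N$. By \eqref{affine}, twists
therefore permute the divisorial valuations.

The separable part of $K_N/K_1$ is unramified at all prime divisors of $H$. This
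has two consequences. First, as $K$ is perfect, a normalised divisorial valuation
has value group $\ZZ[1/p]$. Second, a divisorial valuation has the same inertia
groups in $L/K$ as its restriction has in $L_N/K_N$. So the set $\cR$ of
divisorial valuations which ramify in $L$ consists of all those lying over a
certain finite set of prime divisors of $H$. Twists preserve $L$, hence $\cR$.

Let $\cT$ be the group of $F$-automorphisms $\theta$ of $K$ with
$\theta(x)-x\in H(F)$. Every point of $H(F)$ arises in this way. The group $\cT$
preserves $K_1$ and permutes the normalised valuations. It contains $\Aut(K/K_1)$,
which is transitive on the normalised valuations over a given prime divisor. For
any $\theta\in\Aut(K/F)$, equation \eqref{affine} gives
$[e](\theta\si x-\si x)=\psi(\theta x-x)$, so $\theta\in\cT$ if and only if
$\si^{-1}\theta\si\in\cT$. Hence every twist normalises $\cT$.
\end{para}

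\begin{prop}\label{unram}
If $H$ is a torus or an abelian variety, then $\cR=\emptyset$.
\end{prop}

\begin{proof}
Suppose that $\cR\neq\emptyset$.

\step{1} There are a twist $\tau$ and an effective divisor $D\ne0$ on $H$ such
that
\begin{equation}\label{invdiv}
(v\tau)(D)=v(D)\qquad\text{for every divisorial }v.
\end{equation}
Consider the classes of divisorial valuations under $\cT$ and positive scaling.
Only finitely many of them meet $\cR$, and $\si$ permutes those. So one such class
$\cC$ is fixed by some $\si^k$, $k\ge1$. Take a normalised $v_0\in\cC$. Then
$v_0\si^k=r\cdot v_0\theta$ with $\theta\in\cT$ and $r>0$, and comparing value
groups gives $r=p^j$. For $\tau=\si^k\Frob^{-j}$ we get $v_0\tau=v_0\theta$. As
$\tau$ normalises $\cT$, it permutes the set $v_0\cT$ of normalised members of
$\cC$.

Let $D$ be the sum of the prime divisors lying under $\cC\cap\cR$. For normalised
$v$, the number $v(D)$ is $1$ if $v\in\cC\cap\cR$ and $0$ otherwise. Since $\tau$
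preserves $\cC\cap\cR$ and its complement, \eqref{invdiv} follows.

\step{2} $H$ is not a torus.
Otherwise $D$ is the divisor of a Laurent polynomial $f$ with at least two terms.
By \eqref{invdiv} the function $\tau(f)/f$, which lies in some $K_N$, has no zero
or pole on the torus. It is therefore a constant times a monomial. So $p^{-j}M^k$
maps the set of exponents of $f$ onto a translate of itself, and permutes the
finitely many non-zero differences of exponents. Some positive power of
$p^{-j}M^k$ then fixes a non-zero vector, contrary to \eqref{eigen}.

\step{3} $H$ is not an abelian variety.
Otherwise, let $\theta\in\cT$ and $g=\theta(x)-x$. Write $D_g$ for the translate
of $D$ by $g$. By the theorem of the square \cite[\S6]{Mu}, $D_g+D_{-g}-2D$ is the
divisor of some $u_\theta\in K_1^\times$. Thus, for all divisorial $v$,
\[ v(u_\theta)=(v\theta)(D)+(v\theta^{-1})(D)-2v(D). \]
Put $\theta'=\tau\theta\tau^{-1}$. Replacing $v$ by $v\tau$ and using
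\eqref{invdiv}, we get $v(\tau u_\theta)=v(u_{\theta'})$. So
$\tau(u_\theta)/u_{\theta'}$ has no zero or pole, and lies in $F$. The $F$-span of
all the $u_\theta$ is therefore $\tau$-stable. It is finite-dimensional, being
contained in $H^0(H,\mathcal O(2D))$. If $g$ moves a point of $D$ outside $D$,
then $u_\theta$ is not constant. This contradicts Lemma \ref{findim}.
\end{proof}

\begin{para}{\bf Monomial valuations}.
For the rest of this section $H=\gm^n$ with $n\ge1$, and the notation is that of
\ref{tori}. Each $\gamma\in\Hom_\QQ(V,\RR)=\RR^n$ defines a valuation of $K$ by
\[ v_\gamma\Bigl(\sum c_\nu x^\nu\Bigr)=\min\{\gamma(\nu):c_\nu\ne0\}, \]
and $v_\gamma\si=v_{\gamma M}$. Call $\gamma$ {\em recurrent} if there are an
infinite set $I\subseteq\mathbb N$ and reals $r_k>0$ such that
$r_k\gamma M^k\to\gamma$ as $k\to\infty$ in $I$.

For $h\in L$ and an extension $w$ of $v_\gamma$ to $L$, let $n_+(h,\gamma)$ and
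$n_-(h,\gamma)$ be the numbers of $\rho\in\Gal(L/K)$ with $w(\rho h)>0$ and with
$w(\rho h)<0$. They do not depend on $w$, and do not change when $\gamma$ is
multiplied by a positive real.
\end{para}

\begin{lem}\label{open}
Given $h$ and $\gamma$, we have $n_\pm(h,\delta)\ge n_\pm(h,\gamma)$ for all
$\delta$ close to $\gamma$.
\end{lem}

\begin{proof}
We may assume $h\ne0$. Up to sign, the $w(\rho h)$ are the slopes of the Newton
polygon of $\prod_\rho(T-\rho h)\in K[T]$. The values of the non-zero coefficients
depend continuously on $\gamma$, and hence so do the slopes.
\end{proof}

\begin{lem}\label{split}
If $\gamma$ is injective and recurrent, then $v_\gamma$ splits completely in $L$.
\end{lem}

\begin{proof}
Fix an extension $w$ of $v_\gamma$ to $L$, and let $\hat K\subseteq\hat L$ be the
completions. The decomposition group of $w$ is $\Gal(\hat L/\hat K)$. The field
$\hat K$ consists of the series $\sum c_\mu x^\mu$ which have, for each real $r$,
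only finitely many terms with $\gamma(\mu)<r$. Its residue field is $F$ and its
value group is divisible, so $\Gal(\hat L/\hat K)$ is a $p$-group by Fact
\ref{pgroup}. Suppose this group is non-trivial. Then $p>1$. Put $\wp(z)=z^p-z$
and $\cA=\hat K\cap\wp(\hat L)$. By Artin--Schreier theory,
\[ \cA/\wp(\hat K)\cong\Hom(\Gal(\hat L/\hat K),\ZZ/p\ZZ) \]
is finite and non-zero. By Hensel's lemma, in each of $\hat K$ and $\hat L$ the
elements of non-negative value are in the image of $\wp$.

For $\nu\in V$ with $\gamma(\nu)<0$, define an additive map
$\varepsilon_\nu:\hat K\to F$ by the finite sum
\[ \varepsilon_\nu\Bigl(\sum c_\mu x^\mu\Bigr)
   =\sum_{i\in\ZZ}(c_{p^i\nu})^{p^{-i}}. \]
It satisfies $\varepsilon_\nu(z^p)=\varepsilon_\nu(z)$, so it vanishes on
$\wp(\hat K)$. As $\cA/\wp(\hat K)$ is finite, the set
\[ \Sigma=\{\nu\in V:\gamma(\nu)<0,\ \varepsilon_\nu(\cA)\ne0\} \]
is contained in finitely many orbits of $p^\ZZ$.

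Take $f\in\cA\setminus\wp(\hat K)$. Modulo $\wp(\hat K)$ we may discard the terms
of non-negative value, and replace any term by its $p$-th power. So we may assume
that $f$ is a non-zero element of $F[V]$, whose exponents have negative image
under $\gamma$ and lie in distinct orbits of $p^\ZZ$. Fix one exponent $\nu$ of
$f$. As $L$ is dense in $\hat L$, there is $u\in L$ such that $h=\wp(u)-f$ has
$w(h)>0$.

Let $k\in I$ be large. By recurrence and Lemma \ref{open}, we have
$\gamma(M^k\nu)<0$ and $n_+(h,\gamma M^k)\ge1$. Since $w\si^k$ extends
$v_{\gamma M^k}$, there is $\rho\in\Gal(L/K)$ with
\[ 0<w(\si^k\rho h)=w\bigl(\wp(\si^k\rho u)-\si^kf\bigr). \]
Hence $\si^kf\in\cA$. Exactly one exponent of $\si^kf$ lies in $p^\ZZ M^k\nu$, so
$\varepsilon_{M^k\nu}(\si^kf)\ne0$. Thus $M^k\nu\in\Sigma$ for infinitely many
$k$. Two of these vectors lie in the same orbit of $p^\ZZ$, which contradicts
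\eqref{eigen}.
\end{proof}

\begin{lem}\label{twoends}
If $\gamma\ne0$ and both $v_\gamma$ and $v_{-\gamma}$ split completely in $L$,
then $L=K$.
\end{lem}

\begin{proof}
By the approximation theorem, some $h\in L$ has positive value at one of the $d$
extensions of $v_\gamma$ and negative value at the others. So $n_+(h,\gamma)=1$
and $n_-(h,\gamma)=d-1$. Choose $h'$ in the same way for $-\gamma$, and $N$ with
$h,h'\in L_N$. By Lemma \ref{open} there is a non-zero $\delta\in\QQ^n$ such that
the same equalities hold for $(h,\delta)$ and for $(h',-\delta)$. Some extension
of $v_\delta$ is then positive on $h$ and negative on $\rho h$ for all $\rho\ne1$,
so its decomposition group in $L_N/K_N$ is trivial. The same holds for
$v_{-\delta}$.

Choose a basis $\mu_1,\dots,\mu_n$ of $\frac1N\ZZ^n$ with $\delta(\mu_i)=0$ for
$i<n$ and $\delta(\mu_n)>0$. Then $K_N=K_0(s)$, where
$K_0=F(x^{\mu_1},\dots,x^{\mu_{n-1}})$ and $s=x^{\mu_n}$. The places $s=0$ and
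$s=\infty$ of $K_0(s)/K_0$ are given by $v_\delta$ and $v_{-\delta}$, so they
split completely in $L_N$. By Gauss's lemma every other place comes from a prime
divisor of the torus, so it is unramified in $L_N$ by Proposition \ref{unram}.

Thus $L_N$ defines a connected finite \'etale cover of $\PP^1_{K_0}$ of degree
$d$. This cover has a $K_0$-rational point over $s=0$, so it is geometrically
connected. The Riemann--Hurwitz formula gives $d=1$.
\end{proof}

\section{The main result}

In the next three propositions, $x\in H(\Omega)$ is admissible over $F$,
$K=F\langle x\rangle$, and $L$ is a finite $\si$-stable extension of $K$. As $K$
is perfect, in proving $L=K$ we may assume that $L$ is Galois over $K$, and use
Section 3.

\begin{prop}\label{abelian}
If $H$ is an abelian variety, then $L=K$.
\end{prop}

\begin{proof}
By Proposition \ref{unram}, no prime divisor of $H$ ramifies in $L_1$. By Fact
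\ref{LS}, $L_1\subseteq K_N$ for some $N$.
\end{proof}

\begin{prop}\label{toric}
If $H$ is a torus and $V$ is a simple $\QQ[M]$-module, then $L=K$.
\end{prop}

\begin{proof}
Identify $V$ with a number field $\QQ(\lambda)\subset\CC$, on which $M$ acts as
multiplication by $\lambda$. For $\zeta\in\CC$ outside countably many real lines,
the map $\gamma(\nu)=\operatorname{Re}(\zeta\nu)$ is injective on $V$. The powers
$(\lambda/|\lambda|)^k$ tend to $1$ along a subsequence, and along it
$|\lambda|^{-k}\gamma M^k\to\gamma$. So $\gamma$ and $-\gamma$ are injective and
recurrent. Apply Lemmas \ref{split} and \ref{twoends}.
\end{proof}

\begin{prop}\label{general}
For every semi-abelian variety $H$, we have $L=K$.
\end{prop}

\begin{proof}
We use induction on $\dim H$, for all $F$ at once; the case $H=0$ is trivial. Let
$\psi$ be as in \eqref{affine}. Call a connected subgroup $S\le H$ {\em invariant}
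if $\psi(S)=S^\si$. The maximal torus of $H$ is invariant. If $H$ is a torus, each
$M$-stable subspace of $V$ defines an invariant subtorus. So if $0$ and $H$ are
the only invariant subgroups, Proposition \ref{abelian} or \ref{toric} applies.

Otherwise let $S\ne0,H$ be invariant, and let $\pi:H\to H/S$ be the quotient map.
Then $\pi(x)$ is admissible over $F$. Put $K'=F\langle\pi(x)\rangle$ and let $F'$
be its algebraic closure, so that $F'=\acl(F')$. Choose $z\in H(F')$ with
$\pi(z)=\pi(x)$. Then $x-z$ is a generic point of $S$ over $F'$, and
\[ [e]\si(x-z)-\psi(x-z)=c-[e]\si(z)+\psi(z)\in S^\si(F'). \]
So $x-z$ is admissible over $F'$. Its division field is $KF'$, and by induction
$L\subseteq KF'$.

The fibres of $\pi$ are geometrically integral, so each $F(x_N)$ is regular over
$F(\pi x_N)$. Hence $K\cap F'=K'$. As $F'/K'$ is Galois, it follows that
$L=K(L\cap F')$, with $L\cap F'$ finite over $K'$. The field $L\cap F'$ is
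$\si$-stable, so by induction it equals $K'$. Thus $L=K$.
\end{proof}

\begin{thm}[Chatzidakis--Hrushovski]\label{main}
In a model $\Omega$ of ACFA, let $B$ be a modular definable subgroup of a
semi-abelian variety $G$, with $G$ and $B$ defined over $E=\acl(E)$.
\begin{enumerate}
\item[\rm(i)] The group $B$ is stable and stably embedded.
\item[\rm(ii)] For each $n$, all definable subgroups of $B^n$ are defined over
$E$, and each definable subset of $B^n$ is a Boolean combination of their cosets.
\item[\rm(iii)] Let $a\in B$ and $E\subseteq F=\acl(F)$. Each finite separable
$\si$-stable extension $L$ of $F(a)_\si$ lies in $F(b)_\si$, for some $N\ge1$ and
$b\in G(\Omega)$ with $[N]b=a$.
\end{enumerate}
\end{thm}

\begin{proof}
Passing to an elementary extension, we may assume $\Omega$ is large and saturated,
as before. Since $B^n$ is a modular subgroup of $G^n$, it is enough to treat
subsets of $B$ and types of elements of $B$.

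\step{1} Proof of (iii).
By Lemma \ref{admissible} and Proposition \ref{general}, the field
$K=\bigcup_N F(b_N)_\si$ has no proper finite $\si$-stable extension. So $LK=K$.
The union is directed and $L$ is finite over $F(a)_\si$, so $L$ lies in some
$F(b_N)_\si$.

\step{2} Call a subset of $B$ {\em basic} if it is an $F$-definable coset of an
$E$-definable subgroup of $B$. If $a,a'\in B$ lie in the same basic sets, then
$\tp(a/F)=\tp(a'/F)$.

By Lemma \ref{coset}, the locus of $p_m(a)$ over $F$ is a coset of a connected
subgroup $H_m\le G_{(m)}$, and $H_m$ is defined over $E$ by \ref{semiab}. Fix $N$
and $b$ with $[N]b=a$. The locus $Z_m$ of $p_m(b)$ over $F$ is a component of the
preimage of that coset under $[N]$, so it is also a coset of $H_m$. Hence
\[ B\cap[N]\bigl(p_m^{-1}(Z_m)\bigr) \]
is basic. It contains $a$, and therefore $a'$. The sets $p_m^{-1}(Z_m)$ decrease
with $m$, and $a'$ has finitely many preimages under $[N]$. So there is $b'$ with
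$[N]b'=a'$ and $p_m(b')\in Z_m$ for all $m$.

The case $N=1$, with its symmetric counterpart, shows that $p_m(a)$ and $p_m(a')$
have the same locus. So, for any $N$, the point $p_m(b')$ has transcendence degree
$\dim H_m$ over $F$, and is generic in $Z_m$. Thus $b\mapsto b'$ defines an
$F$-isomorphism of difference fields $F(b)_\si\to F(b')_\si$ taking $a$ to $a'$.
By (iii), Fact \ref{babbitt} applies.

\step{3} Proof of (ii).
By Step 2 and compactness, each $F$-definable subset of $B$ is a Boolean
combination of basic sets. It remains to show that a definable subgroup $C\le B$
is defined over $E$.

Write $C$ as a finite union of non-empty sets $X_i\setminus\bigcup_jX_{ij}$, where
$X_i$ is a coset of an $E$-definable subgroup $C_i$, and the finitely many
$X_{ij}\subseteq X_i$ are cosets of $E$-definable subgroups of $C_i$. After
splitting the $X_i$ into finitely many smaller cosets, we may assume that the
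latter subgroups have infinite index in $C_i$. By Neumann's lemma \cite{N}, no
group is a finite union of cosets of subgroups of infinite index. So every
$g\in C_i$ is a difference of two points of $X_i\setminus\bigcup_jX_{ij}$. It
follows that $C_i\le C$ and $C=\bigcup_iX_i$. By the same lemma, some $C_i$ has
finite index $N$ in $C$.

As $[N]$ has finite kernel, $[N]C_i$ has the same finite SU-rank as $C_i$, and so
has finite index in it. Hence the $N$-torsion subgroup of $B/C_i$ is finite. Its
elements are algebraic over $E$, so they are defined over $E$ by elimination of
imaginaries. As it contains $C/C_i$, the group $C$ is defined over $E$.

\step{4} Proof of (i).
By (ii), $B$ is stably embedded. By Step 2, the type over $F$ of an element of $B$
is determined by naming, for each $E$-definable subgroup, the $F$-definable coset
containing that element, if there is one. So there are at most $|F|^{|E|}$ such
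types. This number equals $|F|$ when $|F|=2^{|E|}$, so $B$ is stable.
\end{proof}

\begin{remark}
When $H$ is a torus, the proof of Proposition \ref{general} uses modularity only
through \eqref{eigen}. That condition passes to $M$-stable subspaces and quotients
of $V$. So the same proof gives the assertion about $x^\nu\mapsto x^{M\nu}$ made
at the start of the introduction.
\end{remark}

\end{document}
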